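\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Rat}{\overline{\mathrm{Rat}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
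\newtheorem{conj}[dfn]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\begin{document}
\title[Rational curves on del Pezzo threefolds]{Geometric Manin's Conjecture for all del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the families of very free rational curves on every del Pezzo threefold with terminal singularities: such a family is determined by its homology class in the smooth locus.
Geometric Manin's Conjecture follows, with no assumption on the degree or the class group.
The number of Manin components is the order of the Brauer group of the smooth locus, and takes exactly the values $1,2,3,4$.
It can exceed the order of the unramified Brauer group, contrary to the expected form of the conjecture.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\CC$.
A \emph{del Pezzo threefold} is a projective threefold $X$ with terminal singularities such that $-K_X=2H$ for an ample Cartier divisor $H$.
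Its \emph{degree} is $d=H^3$.
We denote its smooth locus by $U$.

Geometric Manin's Conjecture, proposed by Lehmann and Tanimoto \cite{LT19}, concerns the irreducible components of the space of rational curves on a weak Fano variety.
One discards the \emph{accumulating} components, which come from subvarieties and covers with large Fujita invariant, and calls the others \emph{Manin components}.
The conjecture says that all sufficiently positive numerical classes carry the same number $c$ of Manin components.
In the sharper form of \cite[\S2.1]{OkaAM}, the number $c$ is the order of the unramified Brauer group $\Br_{\mathrm{nr}}(X)$, that is, of the Brauer group of a resolution.
The precise statements are recalled in Section \ref{statement}.

Smooth del Pezzo threefolds were studied in \cite{Cas04}, \cite{CS09}, \cite{LT19} and \cite{ST22}.
Burke and Jovinelly \cite{BJ22}, building on \cite{BLRT22}, proved that on a smooth Fano threefold each numerical class contains at most one family of very free curves.
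The closest results for singular threefolds are due to Okamura.
He proved the conjecture with $c=1$ when $X$ is factorial, $\Pic(X)=\ZZ H$ and $d\ge3$ \cite[Theorem 1.4]{Oka}, and with $c=2$ for general Artin--Mumford double solids \cite{OkaAM}.
Both proofs start from an explicit description of the lines and conics.

\subsection*{Main results}
We treat all del Pezzo threefolds and all curve classes.

\begin{thm}[\S7]\label{main}
Let $X$ be a del Pezzo threefold and let $\beta\in H_2(U,\ZZ)$.
\begin{enumerate}[(1)]
\item The space of very free rational curves of class $\beta$ is irreducible or empty.
\item It is nonempty if and only if $H\cdot\beta\ge2$ and every effective Weil divisor $Z$ satisfies $Z\cdot\beta\ge0$, with strict inequality when $\dim|Z|\ge1$.
\end{enumerate}
\end{thm}

The conjecture is formulated for $\QQ$-factorial varieties, so in the next statement we pass to a small $\QQ$-factorialization.
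If $X$ is factorial, then $X'=X$.

\begin{thm}[\S7]\label{GMC}
Let $X$ be a del Pezzo threefold and let $X'\to X$ be a small $\QQ$-factorialization.
Let $\gamma$ be an integral class in the interior of $\Nef_1(X')$ with $H\cdot\gamma\ge2$.
Then the Manin components of class $\gamma$ are the families of very free curves, and there are exactly $|\Br(U)|$ of them.
In particular, Geometric Manin's Conjecture holds for $X'$ with $c=|\Br(U)|$.
\end{thm}

We also determine the possible values of $c$.

\begin{thm}[\S3, \S7]\label{Brauer}
\leavevmode
\begin{enumerate}[(1)]
\item The groups which occur as $\Br(U)$ for a del Pezzo threefold are exactly $0$, $\ZZ/2$, $\ZZ/3$ and $(\ZZ/2)^2$.
One has $\Br(U)=0$ if $d\ge3$, and $|\Br(U)|\le2$ if $d=2$.
\item The hypersurface
\[
y^2=x^3+(u^2+v^2+w^2)^3+(u^2+2v^2+3w^2)^3
\]
in $\PP(1,1,1,2,3)$ is a factorial del Pezzo threefold of Picard rank one with $\Br_{\mathrm{nr}}(X)=0$.
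It has exactly four Manin components in each degree $n\ge2$.
\end{enumerate}
\end{thm}

Thus the formula $c=|\Br_{\mathrm{nr}}(X)|$ fails for terminal factorial Fano threefolds.
It is natural to ask whether Theorem \ref{main}(1) holds for all Gorenstein terminal Fano threefolds.
Our method uses the del Pezzo surfaces in $|H|$ and does not settle the case of index one.

The proof reduces the problem to a smooth surface $S\in|H|$, where Testa's theorem \cite{Tes09} applies.
Breaking and gluing free curves is the method of \cite{HRS04}, \cite{LT19}, \cite{BLRT22} and \cite{Oka}.
To move curves into $S$ we specialize point conditions to the base curve of a pencil.
This device is due to Koll\'ar \cite{Kol15}, and was used for enumerative purposes in \cite{BG16} and \cite{Ngu23}.
To compare different classes on $S$ we let $S$ acquire a singular point, as in the formulas of Abramovich--Bertram \cite{AB01} and Vakil \cite{Vak00}.
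Brylinski's Radon transform \cite{Bry86} then shows that these degenerations account for all the relations in $H_2(U,\ZZ)$.

\subsection*{Outline}
Section 2 fixes notation and recalls known facts.
Section 3 describes the kernel of $H_2(S,\ZZ)\to H_2(U,\ZZ)$ as a root lattice.
Section 4 deals with $a$-covers, and Section 5 breaks free curves into lines and conics.
Section 6 studies the families which contain curves on $S$.
The main theorems and the examples are in Section 7.

\section{Preliminaries}
From now on $X$ is a del Pezzo threefold.

\subsection{Free rational curves}
Degrees are taken with respect to $H$.
\emph{Lines} and \emph{conics} are rational curves of degree $1$ and $2$.
We write $\Rat(X)$ for the union of the components of $\overline M_{0,0}(X)$ whose general member has irreducible domain.
A stable map $\varphi$ of genus $0$ is \emph{free} if its image lies in $U$ and $\varphi^*T_X$ is globally generated on each component.
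A map $\varphi\colon\PP^1\to U$ is \emph{very free} if $\varphi^*T_X$ is ample.

A \emph{free} (resp.\ \emph{very free}) \emph{family} is a component $M$ of $\Rat(X)$ whose general member is free (resp.\ very free).
It has a class in $H_2(U,\ZZ)$.
We denote by $M_k$ the corresponding component of $\overline M_{0,k}(X)$.
We use the following facts.

\begin{enumerate}[(F1)]
\item On a Gorenstein terminal threefold, a component of $\Rat$ containing a rational curve $C$ has dimension at least $-K\cdot C$, and a component whose members cover the threefold is generically free \cite[Lemmas 2.2 and 2.3]{LT24}.
A free family of degree $n$ on $X$ has dimension $2n$.
Hence the lines through a general point of $X$ are finite in number and free, with normal bundle $\OO^{\oplus2}$.
\item A free stable map is a smooth point of the moduli stack, so it lies in a unique component.
Evaluation at one marked point is smooth there, and any set of nodes can be smoothed while the image of that point stays fixed.
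\item The general member of a free family avoids any given subset of codimension $2$.
It is either a cover of a line, or an immersion which is birational onto its image.
The family is very free if and only if its members pass through two general points.
See \cite[II.3, IV.3]{Kol96} and \cite[Proposition 5.1]{Oka}.
\end{enumerate}

\subsection{Del Pezzo threefolds}
The singularities of $X$ are isolated cDV points.
The following facts can be found in \cite{Shi89} and \cite{KP23}.
The system $|H|$ has dimension $\nu=d+1$, and its general member is a smooth del Pezzo surface of degree $d$.
If $d\ge3$, then $H$ is very ample.
If $d=2$, then $X$ is a double cover of $\PP^3$ branched in a quartic.
If $d=1$, then
\begin{equation}\label{weier}
X=\{y^2=x^3+f(u,v,w)x+g(u,v,w)\}\subset\PP(1,1,1,2,3),
\end{equation}
where $\deg f=4$ and $\deg g=6$, and $|H|$ has a single base point, which lies in $U$.

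Let $\Omega\subset|H|$ be the set of smooth members; they all lie in $U$.
Fix a very general $S\in\Omega$.
Let $G$ be the finite monodromy group of $\pi_1(\Omega)$ on $\Pic(S)=H_2(S,\ZZ)$.
For $D\in\Pic(S)$ we write $[D]$ for its image in $H_2(U,\ZZ)$ and $\bar D$ for its average under $G$.
Put
\[
V=\ker\bigl(\Pic(S)\to H_2(U,\ZZ)\bigr),\qquad T=H_2(U,\ZZ)_{\mathrm{tors}}.
\]
The lattice $V\subset K_S^\perp$ is even and negative definite, and $G$ acts trivially on $\Pic(S)/V$.

\begin{lem}\label{top}
\leavevmode
\begin{enumerate}[(1)]
\item $U$ is simply connected and $H_2(U,\ZZ)=\Pic(S)/V$.
\item The $G$-invariant classes in $\Pic(S)_\QQ$ are the restrictions of elements of $\Cl(X)_\QQ$, and they form the subspace $V^\perp$.
\item $\Cl(X)=H^2(U,\ZZ)$ and $\Br(U)\cong\Hom(T,\QQ/\ZZ)$.
For a small $\QQ$-factorialization $X'$ one has $H_2(U,\ZZ)/T=N_1(X')_\ZZ$.
\end{enumerate}
\end{lem}
\begin{proof}
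Part (1) is the Lefschetz theorem for the smooth quasi-projective variety $U$ \cite[II.1.2]{GM88}.

A multiple of an invariant class extends to a divisor on the universal member of $|H|$.
This universal member is a projective bundle over $X$ away from the base locus, so the multiple comes from $\Cl(X)$.
Classes from $\Cl(X)$ lie in $V^\perp=H^2(U,\QQ)$, and these are invariant.
This proves (2).

The group $\Cl(X)=\Pic(U)=\Pic(X')$ is free of finite rank, since $X'$ is weak Fano and factorial \cite[Lemma 5.1]{Kaw88}.
By the Kummer sequence it injects into $H^2(U,\ZZ)$ with torsion-free cokernel.
The cokernel is finite by (2), hence zero.
The Kummer sequence now gives $\Br(U)=H^3(U,\ZZ)_{\mathrm{tors}}$, which is dual to $T$.
Finally, $H_2(U,\ZZ)/T$ is dual to $\Pic(X')$ and is generated by classes of curves.
\end{proof}

By (2), $\bar D$ is the orthogonal projection of $D$ to $V^\perp$.
It depends only on $\beta=[D]$, and we also denote it by $\bar\beta$.

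\subsection{Del Pezzo surfaces}
\begin{thm}[\cite{Tes09}, {\cite[\S1.1]{BLRT23}}]\label{Testa}
Let $D$ be a nef class on a smooth complex del Pezzo surface, and put $n=-K\cdot D$.
Suppose that $n\ge3$ and $D^2>0$, or that $n=2$ and $D\neq-2K$.
Then the free rational curves of class $D$ which are birational onto their images form a nonempty irreducible family.
Its general member is an immersion with normal bundle $\OO(n-2)$.
\end{thm}

The case $n=2$ is elementary.
Either $D$ defines a conic bundle, or $D$ is pulled back from the anticanonical class of a del Pezzo surface of degree $2$.
In the latter case the curves correspond to the tangent lines of the branch quartic.

\section{Vanishing cycles}
\begin{dfn}
A member $S_0\in|H|$ is \emph{admissible} if it has exactly one singular point $p$, and analytically near $p$
\[
X=\{ab=z^r-t^e\},\qquad S_0=\{t=0\},\qquad (r,e)\in\{(2,1),(3,1),(3,2)\}.
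\]
\end{dfn}
For $e=1$ this says that $X$ is smooth at $p$ and $S_0$ has a singularity of type $A_1$ or $A_2$.
In all three cases the link of $(X,p)$ is a $5$-sphere.
So the vanishing cycles of $S_0$, transported to $S$, form a root system $\Delta_0\subset V$ of type $A_{r-1}$.

\subsection{Existence of admissible members}
For $d=1$, equation \eqref{weier} defines an elliptic fibration over $\PP^2$ with discriminant $4f^3+27g^2$.
Since $S$ is smooth, each component of the discriminant has Kodaira type $\mathrm I_1$ or $\mathrm{II}$, and multiplicity $1$ or $2$ accordingly.
Since $X$ is terminal, there is no point at which $\mult f\ge4$ and $\mult g\ge6$.

\begin{lem}\label{disc}
Suppose that $d=1$.
\begin{enumerate}[(1)]
\item If the discriminant has a component of type $\mathrm I_1$, then the monodromy on the $\ell$-torsion of the fibers is irreducible for every prime $\ell$.
\item If the discriminant is a union of lines, then $f=0$, and $g=0$ consists of six distinct lines and has an ordinary double point.
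\end{enumerate}
\end{lem}
\begin{proof}
(1) Over a general line we get a rational elliptic surface with $i>0$ fibers of type $\mathrm I_1$ and $j$ fibers of type $\mathrm{II}$, where $i+2j=12$.
At a fiber of type $\mathrm I_1$, an invariant subgroup of order $\ell$ is spanned by the vanishing cycle.
The quotient by this subgroup would therefore have $i$ fibers of type $\mathrm I_\ell$ and $j$ additive fibers, and Euler number greater than $12$.
But it is dominated by a rational surface, so its Euler number is $12$.

(2) Suppose that $f\ne0$.
Let $A$ be the product of the lines of type $\mathrm{II}$, and write $f=Af'$ and $g=Ag'$.
Then $\deg A\le4$, and $P=4Af'^3+27g'^2$ is a product of at least four distinct lines, none dividing $A$.
Call a point \emph{special} if $f$ and $g'$ vanish there.
Every line of the discriminant meets $g'=0$, and so contains a special point.

At a special point the initial form of $P$ is reduced and prime to that of $A$.
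It can therefore be proportional neither to the initial form of $Af'^3$ nor to that of $g'^2$, so these two polynomials have equal multiplicity.
It follows that $(\mult f,\mult g)=(2,3)$, and that the discriminant has multiplicity at least $6$.

Let $p$ be special.
If all the lines passed through $p$, a general line through $p$ would give a rational elliptic surface with a fiber of type $\mathrm I_6^*$, which is impossible.
So there is a second special point $q$.

Suppose that every line passes through $p$ or $q$.
The complement of these lines and of $\overline{pq}$ is a product of two punctured affine lines.
Hence the monodromies around the remaining lines through $p$ commute with those around the remaining lines through $q$.
Both sets are nonempty, and one contains a transvection.
In $\mathrm{SL}_2(\ZZ)$ a transvection commutes with no element of order $6$, and two commuting transvections fix the same vector.
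So the whole monodromy group fixes a vector, against (1).

Thus there is a third special point.
Three points of multiplicity at least $6$, on lines of total multiplicity $12$, must form a triangle whose sides have multiplicity $2$, and every other line must pass through a vertex.
Since $\mult f=2$ at the vertices, $A$ is this triangle and $f'$ is a linear form vanishing at no vertex.
A common zero of $f'$ and $g'$ is special.
But it is not a vertex, so the discriminant has multiplicity at most $3$ there.
This contradiction shows that $f=0$.

Now $g=0$ consists of six distinct lines which are not all concurrent.
If some line contains no double point, the other five meet it in groups of two and three, so there is a quadruple point.
A line missing that point meets the four lines through it in four points, of which at least three are double.
\end{proof}

Define an irreducible subvariety $\Theta\subset\PP^\nu$ as follows.
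If $d\ge3$, then $\Theta=X$.
If $d=2$, then $\Theta$ is the branch quartic.
If $d=1$, then $\Theta$ is a nonlinear component of the discriminant if there is one, and otherwise a double point as in Lemma \ref{disc}(2).

\begin{lem}\label{adm}
The dual variety $\Theta^\vee\subset|H|$ is a hypersurface whose general point is admissible.
\end{lem}
\begin{proof}
Let $d\ge3$.
The conormal variety over $U$ is the zero locus in $U\times|H|$ of a section of $J^1(H)\boxtimes\OO(1)$, where $J^1$ denotes first jets.
Its canonical class is $2K_X+4H+(3-\nu)\xi=(3-\nu)\xi$, where $\xi$ is the hyperplane class of $|H|$.
If $\Theta^\vee$ were not a hypersurface, the general contact locus would be a linear space of positive dimension.
Lines through a general point lie in $U$ by (F1).
So this smooth variety would be covered by complete rational curves of canonical degree $0$, which is impossible.

If $d=2$, the quartic is normal, and it is not a cone because $X$ is terminal.
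Hence it is not developable, and $\Theta^\vee$ is a surface.
For $d=1$ it is clear that $\Theta^\vee$ is a curve.

Suppose that $\Theta$ is not a point.
By biduality, a general tangent hyperplane has a single nondegenerate point of contact and avoids any given finite set.
For $d=1$ it is also transverse to the other components of the discriminant.
This gives $(r,e)=(2,1)$, except for a component of type $\mathrm{II}$, where it gives $(3,1)$.
If $\Theta$ is a point, a general line through it gives the local equation $y^2=x^3+s^2-t^2$, which is the case $(3,2)$.
\end{proof}

\subsection{The lattice $V$}
Fix a general $S_0\in\Theta^\vee$, with vanishing root system $\Delta_0$.
A pencil in $|H|$ also has vanishing cycles at the singular points of $X$.
The next proposition shows that they contribute nothing new.

\begin{prop}\label{radon}
The lattice $V$ is generated by $G\cdot\Delta_0$.
\end{prop}

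Let $\Lambda=\ZZ/\ell^m$.
Let $\cR=q_*p^*[\nu-1]$ be the Radon transform of constructible complexes of $\Lambda$-modules, where $p$ and $q$ are the projections of the incidence variety to $\PP^\nu$ and to its dual.
We need two properties; see \cite{Bry86} and \cite[1.6.1 and 3.3]{Bei16}.
\begin{enumerate}[(R1)]
\item For perverse $\cP$, the sheaves ${}^pH^i(\cR\cP)$ with $i\ne0$ are constant.
The functor $\cR$ preserves constant complexes, and ${}^pH^0\cR$ induces an equivalence between the categories of perverse sheaves modulo constant ones.
\item The singular support of $\cP$ contains the conormal variety of $\Theta$ if and only if that of $\cR\cP$ contains the conormal variety of $\Theta^\vee$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{radon}]
If $d=1$, let $\hat X,\hat U,\hat S$ be the blow-ups at the base point; otherwise let them be $X,U,S$.
Let $\pi\colon\hat X\to\PP^\nu$ be the morphism given by $|H|$.
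Let $\mathbb L\subset H^2(\hat S,\Lambda)$ be the annihilator of $G\cdot\Delta_0$, viewed as a local system on $\Omega$.
It suffices to show, for all $\Lambda$, that every $\chi\in\mathbb L$ extends to $\hat U$.
Indeed, $\chi$ then annihilates $V$, and homomorphisms to the groups $\Lambda$ separate the elements of a finitely generated abelian group.

\emph{Step 1.}
Let $\mathrm{IC}$ be the intermediate extension of $\Lambda_{\hat U}[3]$ to $\hat X$, and put $\cK=R\pi_*\mathrm{IC}$.
If $d\ge2$, then $\cK$ is perverse and we put $\cP=\cK$.

If $d=1$, the fibers of $\pi$ are irreducible and the exceptional divisor is a section inside $\hat U$.
Restriction to the section and the dual map give a splitting $\cK=\Lambda[3]\oplus\cP\oplus\Lambda[1]$.
By proper base change, the only cohomology sheaves of $\cP$ are $R^1\pi_*\Lambda$ in degree $-2$ and a sheaf with finite support in degree $-1$.
The Verdier dual of $\cP$ satisfies the same support conditions, since $\cK$ is self-dual.

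So in all cases $\cP$ is the intermediate extension of a local system on an open subset of $\pi(\hat X)$.

\emph{Step 2: a perverse subsheaf $\cP'\subset\cP$ whose singular support does not contain the conormal variety of $\Theta$ is constant.}
We may assume $\cP'\neq0$, so that its support is $\pi(\hat X)$.
For $d\ge3$ this is already a contradiction.

For $d=2$, the sheaf $\cP'$ is locally constant, hence constant, outside a finite set.
On $\PP^3$ there are no nonsplit extensions between constant perverse sheaves and skyscrapers, in either order.
Since $\cP$ has no skyscraper subobject, $\cP'$ is constant.

For $d=1$, the sheaf $\cP'$ is generically given by a nonzero local subsystem $\mathbb W\subset R^1\pi_*\Lambda$.
If $\Theta$ has type $\mathrm I_1$, then $\mathbb W$ contains all the $\ell$-torsion by Lemma \ref{disc}(1), and so ramifies along $\Theta$.
Along a component of type $\mathrm{II}$ the monodromy $\sigma$ has $\sigma-1$ invertible, so again $\mathbb W$ ramifies.
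If $\Theta$ is a point, the same invertibility shows that near $\Theta$ the sheaf $\cP'$ is the extension by zero of $\mathbb W[2]$ across two transverse lines.
Its singular support then contains the cotangent space at $\Theta$.
Each case gives a contradiction.

\emph{Step 3.}
On $\Omega$, the sheaf $\cQ={}^pH^0(\cR\cK)$ is the local system $H^2(\hat S,\Lambda)$ shifted by $\nu$.
Let $\cQ'\subset\cQ$ be the image of ${}^pj_!\mathbb L[\nu]$, where $j\colon\Omega\to|H|$ is the inclusion.

Take a small ball $B\subset|H|$ around $S_0$.
A class in $\mathbb L$ vanishes on the Milnor fiber of $S_0$, so it extends to the total space of the family of surfaces over $B$.
Through the natural map $\Lambda_{\hat X}[3]\to\mathrm{IC}$ it defines a morphism $\Lambda_B[\nu]\to\cQ|_B$.
The images of these morphisms generate a constant perverse subsheaf which contains $\cQ'|_B$.
Hence $\cQ'|_B$ is constant, and the conormal variety of $\Theta^\vee$ is not in the singular support of $\cQ'$.

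By (R1), modulo constants $\cQ'$ is the transform of some $\cP'\subset\cP$.
By (R2) and Step 2, $\cP'$ is constant, and therefore so is $\cQ'$.

\emph{Step 4.}
A class $\chi\in\mathbb L$ now defines a morphism $\Lambda[\nu]\to\cQ$ on all of $|H|$.
Since $H^1(\hat S,\Lambda)=0$, property (R1) gives ${}^p\tau_{<0}\cR\cK=\Lambda[\nu+2]$.
Since $H^3(|H|,\Lambda)=0$, the morphism lifts to $\cR\cK$.
Therefore $\chi$ extends to the universal hyperplane section of $\hat U$.
This is a projective bundle over $\hat U$, with second cohomology $H^2(\hat U,\Lambda)\oplus\Lambda\xi$.
As $\xi$ vanishes on $\hat S$, the class $\chi$ extends to $\hat U$.
\end{proof}

Thus $V$ is a nonzero root lattice, and $G$ permutes its irreducible summands transitively.
Let $\Delta$ be its set of roots and $W$ its Weyl group.
The reflections in $G\cdot\Delta_0$ generate $W$, and $\Delta=W\cdot G\cdot\Delta_0$.
The saturation of $V$ is the root lattice attached to $X$ in \cite{Pro13} and \cite{KP23}, and $T$ is its quotient by $V$.

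\begin{cor}\label{lattice}
Either $V$ is irreducible, or $d=1$ and $V=D_4\oplus D_4$.
If $T\ne0$, then $(V,T)$ is one of
\[
(A_7,\ZZ/2),\quad(D_8,\ZZ/2),\quad(A_8,\ZZ/3),\quad(D_4\oplus D_4,(\ZZ/2)^2).
\]
\end{cor}
\begin{proof}
Write $V=V_1\oplus\dots\oplus V_k$ and $h=|V_i^*/V_i|$.
Since $\Pic(S)$ is unimodular, its image $I$ in $V^*/V$ has order $h^k/|T|$, and $T\subset I$.
The group $G$ fixes $I$ pointwise and permutes the summands transitively.
So an element of $I$ with one zero coordinate is zero, and $|I|\le h$.
Hence $h^k=|I||T|\le h^2$.

If $k\ge2$, then $V_i$ has rank at most $4$, so $h>1$.
Thus $k=2$ and $|T|=h$.
The saturation of $V$ is then even and unimodular, so $d=1$ and $V_i$ is $A_4$ or $D_4$.
The two coordinates of an element of $T$ are exchanged by an isometry.
For $A_4$, a nonzero element of $T$ would thus have square $\pm8/5$ modulo $2$, which is not an integer.

If $k=1$, we use that the only proper even overlattices of irreducible root lattices of rank at most $8$ are $A_7\subset E_7$, $D_8\subset E_8$ and $A_8\subset E_8$.
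\end{proof}

\section{$a$-covers}
Let $\rho\colon Y\to X$ be a dominant generically finite morphism from a smooth projective threefold.
We write $H$ also for $\rho^*H$, and put $R=K_Y+2H$.
This is an effective divisor whose support contains the ramification divisors.
One calls $\rho$ an \emph{$a$-cover} if $\deg\rho\ge2$ and $R$ is not big.
For factorial $X$, part (1) below is contained in \cite[Theorem 1.2]{Oka}.

\begin{prop}\label{covers}
\leavevmode
\begin{enumerate}[(1)]
\item If $\kappa(R)=0$, then $\rho$ is birational.
\item If the general member of a free family $M$ lifts to $Y$, then the lifts have $R$-degree $0$.
If moreover $M$ is very free, then $\rho$ is birational.
\item If $M$ is very free, the general fiber of $M_1\to X$ is irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $p(t)=\chi(K_Y+tH)$.
As $R$ is not big, $K_Y$ and $K_Y+H$ have no sections.
Kawamata--Viehweg vanishing gives $p(1)=0$ and $p(2)=1$.
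It also shows that $|R+\eta|$ has a member $R_\eta$ for every $\eta\in\Pic^0(Y)$.
The divisor $R_\eta+R_{-\eta}$ is the only member of $|2R|$, so $\Pic^0(Y)=0$.
Hence $p(0)=-\chi(\OO_Y)\le-1$, and Riemann--Roch gives
\[
\tfrac12R\cdot H^2=p(2)-2p(1)+p(0)\le0.
\]
So $\rho$ contracts every component of $R$.
By purity, the finite part of $\rho$ is \'etale over $U$, which is simply connected.

(2) The lifts form a dominant component of $\Rat(Y)$ of the same dimension as $M$.
So $-K_Y\cdot C=2H\cdot C$ for a lift $C$.
If $M$ is very free, the lifts pass through two general points of $Y$.
They then have positive degree on every divisor which moves, so $\kappa(R)=0$.

(3) Apply (2) to a resolution of the Stein factorization of a smooth model of $M_1\to X$.
\end{proof}

Let $M$ be very free and $M'$ free.
By (F2) and (3), the unions $C\cup C'$ of free members of $M$ and $M'$ joined at a point form an irreducible space.
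We denote by $M+M'$ the family containing them.
It is very free, and its class is the sum of the two classes.
Attaching two curves to a member of $M$ shows that $(M+M')+M''=(M+M'')+M'$.

\begin{lem}\label{sweep}
Let $M$ be a free family which is not very free.
There are $\rho\colon Y\to X$ as above and a fibration $Y\to B$ with $\dim B\ge1$, such that the general member $C$ of $M$ lifts to a fiber, and this fiber maps birationally onto its image $\Sigma(C)$.
Moreover:
\begin{enumerate}[(1)]
\item If the general fiber of $M_1\to X$ is irreducible, then $\rho$ is birational.
\item If $C$ is not a cover of a line, then $N_C=\OO\oplus\OO(b)$ with $b\ge2$, and $\Sigma(C)$ is a surface tangent to $\OO(b)$.
If in addition $C$ is a conic, then $H^2\cdot\Sigma(C)\le2$.
\end{enumerate}
\end{lem}
\begin{proof}
For general $(C,x)\in M_1$, let $\Sigma(C,x)$ be the irreducible variety swept out by the deformations of $C$ fixing $x$.
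If $C$ covers a line, it is that line.
Otherwise $N_C=\OO\oplus\OO(b)$ with $b\ge2$, and it is a surface tangent to $\OO(b)$.
In that case the deformations fixing two general points $x,x'\in C$ still sweep out a surface, so $\Sigma(C,x)=\Sigma(C,x')$.

Thus $\Sigma(C)=\Sigma(C,x)$ depends only on $C$.
It is also constant on each component of a general fiber of $M_1\to X$.
Let $Y\to B$ be a smooth model of the universal family over the closure of the points $\Sigma(C)$ in the Chow variety.
Then $(C,x)\mapsto(\Sigma(C),x)$ dominates $Y$ and contracts those components.
So $\rho$ is generically finite, and (1) holds.

If $C$ is a conic and $\Sigma(C)$ is a surface, then $C$ moves on it in a family of dimension $3$.
So $C^2\ge2$ on a resolution, and the Hodge index theorem gives $H^2\cdot\Sigma(C)\le2$.
\end{proof}

\section{Movable Bend-and-Break}
We need a version of \cite[Theorem 1.3]{Oka} which does not assume factoriality.

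\begin{prop}\label{MBB}
Let $M$ be a free family of degree $n\ge2$ which is not a very free family of conics.
Then $M$ contains a union of two free curves.
\end{prop}
\begin{proof}
This is clear for covers of lines.
Otherwise the general member has normal bundle $\OO(a)\oplus\OO(k)$ with $0\le a\le k$ and $k\ge2$.
The general fiber of $M_k\to X^k$ has dimension $h^0(\OO(a-k)\oplus\OO)\in\{1,2\}$.
So the image $I$ has dimension at least $2n+k-2$.

By bend-and-break, a general fiber contains a map in which a node separates the first two marked points.
Indeed, otherwise a complete curve in the fiber would yield a $\PP^1$-bundle with two disjoint negative sections.
The maps with such a node form a divisor in $M_k$.
Choose a component $\mathcal B$ of this divisor which dominates $I$.
Its image $\mathcal B_0$ in $M$ has dimension at least $2n-1$.

Let $C_1,\dots,C_l$ be those nonconstant components of the general member of $\mathcal B$ which sweep out $X$.
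The images of the marked points are distinct and each is a general point of $X$.
So they lie on the $C_i$, and $l\ge2$.
By (F1), $C_i$ belongs to a free family $M^{(i)}$, say of degree $n_i$, although it need not be free.
The tuples $(C_i)$ fill an irreducible subset $\mathcal Z\subset\prod M^{(i)}$ of dimension at least $\dim I-k\ge2n-2$.
Hence $\sum n_i\ge n-1$.

Suppose that $\sum n_i=n-1$.
Then $\mathcal Z$ is dense, so the $C_i$ are pairwise disjoint.
The remaining nonconstant component is a line joining them, and it lies in a fixed proper closed subset of $X$.
This subset meets $C_1\cup C_2$ in a finite set, and only finitely many lines pass through two distinct points.
So $\dim\mathcal B_0\le2n-2$, a contradiction.

Thus the $C_i$ are all the nonconstant components.
Suppose that $C_1$ is not free.
Order the others so that each meets the union of the preceding ones.
Given its predecessors, each $C_i$ then lies in a proper closed subset of $M^{(i)}$.
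So $\dim\mathcal Z\le2n-l$, and $l=2$.
The curve $C_1$ depends on at most $2n_1-1$ parameters.
The curve $C_2$, together with a point mapping to $C_1$, depends on at most $2n_2-1$.
Again $\dim\mathcal B_0\le2n-2$.

Hence all the $C_i$ are free, and we conclude by (F2).
\end{proof}

A \emph{star} is a free one-pointed stable map made of curves through a general point $x\in X$, attached to a contracted tree which carries the marked point.
A single pointed curve also counts as a star.

\begin{cor}\label{star}
For every free family $M$, the space $M_1$ contains a star made of lines and of members of very free families of conics.
\end{cor}
\begin{proof}
We use induction on the degree.
Stars deform with $x$, and monodromy permutes the components of the general fiber of $M_1\to X$ transitively.
So if the statement holds for $M$, each of these components contains such a star.
Now take a union of two free curves as in Proposition \ref{MBB}, with node at a general point $x$.
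Deform each of them to a star through free maps fixing $x$.
By (F2) the union stays in $M$.
\end{proof}

\begin{prop}\label{core}
Every very free family can be written as $M^{(0)}+M^{(1)}+\dots+M^{(s)}$ with $s\ge0$, where
\begin{itemize}
\item $M^{(0)}$ has degree $m\in\{2,3\}$ and its members pass through $m$ general points, and
\item each other $M^{(i)}$ is a free family of lines or a very free family of conics.
\end{itemize}
\end{prop}
\begin{proof}
Let $M$ be very free and take a star as in Corollary \ref{star}.
It suffices to find some of its curves whose union lies in a family $M^{(0)}$ as above.
Indeed, we can then smooth this union keeping $x$ fixed, and attach the other curves one at a time.
So we may assume that the star consists of lines $L_1,\dots,L_n$.
They do not all coincide, since $M$ does not parametrize covers of lines; say $L_1\ne L_2$.
If $L_1\cup L_2$ lies in a very free family we are done.
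Otherwise smooth it to a general conic $C$ through $x$, with $N_C=\OO\oplus\OO(2)$.
Let $Y\to B$ be the family of surfaces given by Lemma \ref{sweep}.
The pair $(\Sigma(C),x)$ is a general point $y$ of $Y$.

Suppose that $L_3,\dots,L_n$ are all tangent to $\Sigma(C)$ at $x$.
Near $y$ the map $Y\to X$ is a local isomorphism, and the deformations of each $L_j$ define a foliation by curves.
As $y$ is general, this foliation is tangent to the fibers of $Y\to B$ near $y$.
So $L_j\subset\Sigma(C)$, and the whole star lifts to a fiber.
The lift is free, and has $R$-degree $0$ by Proposition \ref{covers}(2).
Its deformations therefore depend on $2n$ parameters and dominate $M$.
They remain in fibers of $Y\to B$, which is impossible since $M$ is very free.

Hence some $L=L_j$ is transverse to $\Sigma(C)$ at $x$.
By \cite[Lemma 2.6]{GHS03}, the normal bundle of $C\cup L$ restricts to $\OO(2)\oplus\OO(1)$ on $C$ and to $\OO(1)\oplus\OO$ on $L$.
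At the node, the summand $\OO(2)$ on $C$ does not smooth the node, while the summand $\OO(1)$ on $L$ does.
So their fibers there are distinct.
Twist down by two points of $C$ and one point of $L$.
Both restrictions become $\OO\oplus\OO(-1)$, and the trivial summands do not match.
Thus $H^0=H^1=0$, and the deformations of $C\cup L$ pass through three general points.
\end{proof}

\section{Curves on hyperplane sections}
\subsection{The families $M(D)$}
\begin{dfn}
Let $\cN\subset\Pic(S)$ be the set of nef classes $D$ such that either $H\cdot D\ge3$ and $D^2>0$, or $H\cdot D=2$ and $D$ is not $G$-invariant.
\end{dfn}
The set $\cN$ is stable under $G$ and $W$, and $\bar D$ is nef and big for $D\in\cN$.
A curve which is free on $S$ is free on $X$, since $N_{S/X}$ is ample.
So the curves of class $D\in\cN$ in Theorem \ref{Testa} lie in a unique free family $M(D)$ on $X$.
Free curves deform with the surface.
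Hence $M(D)$ can be computed on any member of $\Omega$, and $M(gD)=M(D)$ for $g\in G$.

We call a $(-1)$-curve $L\subset S$ \emph{free} if it is free on $X$, and then write $M(L)$ for its family.
Since $S$ is general, each $gL$ is then free and $M(gL)=M(L)$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}[(1)]
\item For $D\in\cN$ the family $M(D)$ is very free.
\item Let $D\in\cN$, and let $D'$ be a free $(-1)$-curve or an element of $\cN$.
If $D\cdot D'>0$, then $D+D'\in\cN$ and $M(D)+M(D')=M(D+D')$.
\item A free $(-1)$-curve is not $G$-invariant.
A non-free one is the restriction of an effective Weil divisor on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $H\cdot D\ge3$, both $T_S$ and $N_{S/X}$ are ample on a general curve $C$ of class $D$.
Suppose that $H\cdot D=2$ and that $M(D)$ is not very free.
By Lemma \ref{sweep}, $C$ lies on an effective divisor $\Sigma$ of degree at most $2$ from a fixed one-parameter family.
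The general surface $S$ is not a component of $\Sigma$.
So $\Sigma|_S=C$, and $D$ is invariant, a contradiction.

(2) The class $D+D'$ is nef and big, of degree at least $3$.
Join distinct general curves of classes $D$ and $D'$ at a common point.
The union is unobstructed on $S$, so it smooths to a free curve of class $D+D'$ which is birational onto its image.
It is also free on $X$, so it lies in only one family.

(3) Take a general pencil $(S_t)$ through $S$, with base curve $E$, and let $L_t\subset S_t$ be the deformation of $L$.
A free line has no deformation fixing a point, so the point $L_t\cap E$ moves.
If $L$ were invariant, a multiple of this point would have constant class in $\Pic(E)$ by Lemma \ref{top}(2).
This is impossible on an elliptic curve.

If $L$ is not free, then by (F1) its deformations with $S$ sweep out an irreducible surface $\Pi$.
The image of $\Pi$ in $\PP^\nu$ is a surface, because a general hyperplane section of it contains a line.
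By Bertini's theorem $\Pi|_S$ is reduced and irreducible, so it equals $L$.
\end{proof}

\subsection{Moving curves into a hyperplane section}
\begin{prop}\label{pencil}
Let $M$ be a free family of degree $n$ whose members pass through $n$ general points.
If $n=1$, then $M=M(L)$ for a free $(-1)$-curve $L$.
If $n\ge2$, then $M=M(D)$ for some $D\in\cN$.
\end{prop}
\begin{proof}
Take a general pencil $(S_t)$ in $|H|$.
Its base curve $E$ is a smooth elliptic curve, and is an ample Cartier divisor on every $S_t$.
So each $S_t$ has isolated singularities, and is a normal Gorenstein del Pezzo surface.
By \cite{HW81} it is rational or a cone over $E$.
The rulings of such a cone would be lines through general points of $X$ which move while fixing the vertex, against (F1).
Hence every $\Cl(S_t)$ is countable.

Choose very general points $x_1,\dots,x_n\in E$.
As $M_n\to X^n$ is surjective, some member of $M$ passes through them.
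Each irreducible curve $\Gamma$ in its image meets $E$ in at most $H\cdot\Gamma$ points, since some $S_t$ does not contain $\Gamma$.
The total degree is $n$, so all these bounds are attained.
Thus the map is birational onto its image, and the sets $\Gamma\cap E$ partition $\{x_1,\dots,x_n\}$ into parts of size $H\cdot\Gamma$.
The member of the pencil through a further point of $\Gamma$ must contain $\Gamma$.
Distinct members meet only along $E$, so by connectedness all the $\Gamma$ lie on one surface $S_t$.
On it, $\Gamma|_E$ is the sum of the points of $\Gamma\cap E$.

Consider all pairs $(\Gamma|_E,\Gamma'|_E)$, where $\Gamma$ and $\Gamma'$ are curves on a common member of the pencil.
For each $t$ there are countably many such pairs of classes.
Using the relative Hilbert scheme, we see that they lie in a countable union of curves in $\Pic(E)\times\Pic(E)$.
The $x_i$ are very general, so our curve has only one component $\Gamma$.

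The class $\Gamma|_E=\sum x_i$ avoids any countable set fixed in advance.
Hence $S_t$ is smooth, and the class of $\Gamma$ is not invariant, by Lemma \ref{top}(2).
If $n=1$, then $\Gamma$ is a $(-1)$-curve, and it is free by (F1).
If $n\ge2$, then $\Gamma$ is free on $S_t$.
Indeed, each smooth $S_t$ has only countably many non-free rational curves, and as $t$ varies these do not reach a very general pair $(x_1,x_2)$.
So the class of $\Gamma$ lies in $\cN$, and we conclude by (F2).
\end{proof}

\begin{cor}\label{normal}
Every very free family has the form
\[
M(D)+M(L_1)+\dots+M(L_s),
\]
where $D\in\cN$, and the $L_i$ are free $(-1)$-curves with $D\cdot gL_i=0$ for all $g\in G$.
\end{cor}
\begin{proof}
By Propositions \ref{core} and \ref{pencil}, the family is $M(D)+\sum M(D_i)$, where $D\in\cN$ and each $D_i$ is a free $(-1)$-curve or lies in $\cN$.
Choose such an expression with $H\cdot D$ maximal.
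By Lemma \ref{basic}(2), $D\cdot gD_i=0$ for all $g$ and $i$.
As $\bar D$ is nef and big, no $D_i$ lies in $\cN$.
\end{proof}

\subsection{Changing the class by a root}
\begin{lem}\label{unibranch}
Let $S_0$ be admissible, with minimal resolution $\tilde S_0$.
Let $\tilde\varphi\colon\PP^1\to\tilde S_0$ be a general member of a family of free curves, and let $\varphi\colon\PP^1\to X$ be the induced map.
Then $\varphi$ lies on a unique component of $\Hom(\PP^1,X)$.
\end{lem}
\begin{proof}
Let $n$ be the degree of $\varphi$, and write $\varphi^{-1}(p)=\{\tau_1,\dots,\tau_m\}$.
Intersecting with another member of $|H|$ through $p$ gives $m\le n$.
At each $\tau_i$, the curve $\tilde\varphi$ meets exactly one exceptional curve, transversally.
After exchanging $a$ and $b$ for this branch if necessary, $a$ has a simple zero at $\tau_i$, and $(a,z/a)$ are local coordinates on $\tilde S_0$.

A deformation of the germ of $\varphi$ at $\tau_i$ is a deformation of the functions $(a,z,t)$ such that $z^r-t^e$ vanishes at the zero of $a$.
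The function $b$ is then determined by division.
Evaluating $(z,t)$ at these zeros gives a morphism of analytic germs
\[
\epsilon\colon(\Hom(\PP^1,X),\varphi)\to(\Gamma,0)^m,\qquad\Gamma=\{z^r=t^e\}.
\]
Since $\gcd(r,e)=1$, the target is irreducible.
So it suffices to show that $\epsilon$ is smooth.

We use the infinitesimal criterion.
Locally on $\PP^1$ every lifting problem can be solved: near $\tau_i$, lift $(a,z,t)$ arbitrarily and correct $z$ and $t$ by constants.
So the obstruction lies in $H^1(\PP^1,\mathcal T)$, where $\mathcal T$ is the sheaf of first order deformations with trivial image in $\Gamma^m$.
Away from the $\tau_i$ this sheaf is $\varphi^*T_X$.
Near $\tau_i$ it consists of the triples $(\dot a,\dot z,\dot t)$ such that $\dot t$ and $\dot z-(z/a)\dot a$ vanish at $\tau_i$.
The second condition says that the variation of $z/a$ is regular.
Projection to $\dot t$ thus gives an exact sequence
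\[
0\to\tilde\varphi^*T_{\tilde S_0}\to\mathcal T\to\OO(n-m)\to0.
\]
Hence $H^1(\PP^1,\mathcal T)=0$.
\end{proof}

\begin{lem}\label{string}
Let $D\in\cN$, $\delta\in\Delta$ and $0\le j\le D\cdot\delta$.
If $D+j\delta\in\cN$, then $M(D+j\delta)=M(D)$.
\end{lem}
\begin{proof}
It is enough to treat $\delta\in\Delta_0$.
Indeed, the statement then holds for $G\cdot\Delta_0$.
The case $j=D\cdot\delta$ shows that $M(D)$ is invariant under the corresponding reflections, hence under $W$.
The statement for all of $\Delta$ follows by conjugation.

Degenerate smooth members of $|H|$ to $S_0$ over a disc.
After base change, this family has a simultaneous resolution for each Weyl chamber of $\Delta_0$.
Choose one such that $D\cdot\delta_i\ge0$ for the exceptional curves $\delta_1,\dots,\delta_{r-1}$ of $\tilde S_0$.

Put $n=H\cdot D$.
By specialization, there is a stable map of class $D$ through $n-1$ very general points of $\tilde S_0$.
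A rational curve of degree $k\geq1$ contains at most $k-1$ of these points.
So the map has a single component $C$ of positive degree.
This component is birational onto its image and is a general member of a family of free curves.
It is therefore an immersion with normal bundle $\OO(n-2)$.
Moreover $D=C+\sum k_i\delta_i$ with $k_i\ge0$.

Regard $(D\cdot\delta_i)_i$ as a weight of $\mathfrak{sl}_r$, and similarly for other classes.
Adding $\delta_i$ to a class subtracts the $i$-th simple root from its weight.
The weight of $C$ is a sum of fundamental weights, one for each point $\tau_1,\dots,\tau_m$ at which $C$ meets the exceptional locus.
The weight of $D$ is dominant and lies below that of $C$.
So it occurs in the tensor product of the corresponding fundamental representations.
Root strings are unbroken, so the weight of $D+j\delta$ occurs there too.
As $r\le3$, this means that
\[
D+j\delta=C+A_1+\dots+A_m,
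\]
where each $A_k$ is zero, or the exceptional curve through $\tau_k$, or the chain $\delta_1+\delta_2$.

Attach $A_k$ to $C$ at $\tau_k$.
The result is an immersed nodal curve of genus $0$.
Its normal bundle has degree $-1$ on the last curve of each chain and degree $0$ on the other one, if any.
On $C$, twisted down by the nodes, it is $\OO(n-2)$.
So its $H^1$ vanishes, and the curve deforms to the nearby smooth surfaces.
There $H$ is ample, so the deformed curve is irreducible.
It is birational onto its image and moves on the surface, so it belongs to $M(D+j\delta)$.

The limit of these curves in $X$ is the map $\varphi$ induced by $C$, which does not depend on $j$.
Hence $\varphi$ lies in both $M(D)$ and $M(D+j\delta)$, and Lemma \ref{unibranch} applies.
\end{proof}

\begin{prop}\label{coset}
If $D,D'\in\cN$ and $[D]=[D']$, then $M(D)=M(D')$.
\end{prop}
\begin{proof}
Suppose that $D\cdot\delta\ge2$ for some $\delta\in\Delta$.
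The class $D+\delta$ lies between $D$ and its reflection in $\delta$, so it is nef, and $(D+\delta)^2>D^2$.
It lies in $\cN$ unless it is invariant of degree $2$.
Outside that case we may replace $D$ by $D+\delta$, by Lemma \ref{string}.
Since $D^2\le\bar D^2$, we eventually reach one of two situations:
\begin{enumerate}[(a)]
\item $|D\cdot\delta|\le1$ for all $\delta\in\Delta$;
\item $H\cdot D=2$ and $D-\bar D\in\Delta$.
\end{enumerate}
In case (a), $D-\bar D\in V^*$ is zero or minuscule on each summand.
Such vectors form a single $W$-orbit in each coset of $V$.
In case (b), the only class in $D+V$ satisfying (a) is $\bar D$, which is not in $\cN$.
So $D$ and $D'$ end in the same case.
Finally, the group generated by $G$ and $W$ is transitive on $\Delta$, which settles case (b).
\end{proof}

\section{Geometric Manin's Conjecture}
\subsection{Statement of the conjecture}\label{statement}
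Let $X'$ be a $\QQ$-factorial terminal weak Fano variety.
Let $\rho\colon Y\to X'$ be generically finite onto its image, with $Y$ smooth and projective.
Following \cite[Definition 6.1]{Oka}, one calls $\rho$ \emph{breaking} in three cases:
\begin{itemize}
\item $K_Y-\rho^*K_{X'}$ is not pseudo-effective;
\item $\rho$ is an $a$-cover with $\kappa(K_Y-\rho^*K_{X'})>0$;
\item $\rho$ is a face contracting $a$-cover.
\end{itemize}
About the last case we need only that $\deg\rho\ge2$.
A component of $\Rat(X')$ is \emph{accumulating} if it is dominated by a component of $\Rat(Y)$ for some breaking $\rho$.
Otherwise it is a \emph{Manin component}.

\begin{conj}[{\cite[Conjecture 6.2]{Oka}}]
There are an integer $c$ and a class $\alpha\in\Nef_1(X')$ such that every integral class in $\alpha+\Nef_1(X')$ is represented by exactly $c$ Manin components.
\end{conj}

The version in \cite[\S2.1]{OkaAM} adds that $c=|\Br_{\mathrm{nr}}(X')|$.

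\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}(1)]
Write a very free family of class $\beta$ as in Corollary \ref{normal}.
Then $\bar\beta=\bar D+\sum\bar L_i$.
Here $\bar D$ is nef and big, and orthogonal to all the curves $gL_i$.
So this is the Zariski decomposition of $\bar\beta$.
It determines the $G$-orbits of the $L_i$ with their multiplicities, hence the families $M(L_i)$ and the classes $[L_i]$.
Therefore $[D]=\beta-\sum[L_i]$ is determined, and so is $M(D)$ by Proposition \ref{coset}.
\end{proof}

\begin{lem}\label{nef}
If $P$ is a nonzero $G$-invariant nef $\QQ$-class on $S$, then some positive multiple of $P$ is the restriction of a Weil divisor $Z$ with $\dim|Z|\ge1$.
\end{lem}
\begin{proof}
After scaling, $P=Z|_S$ by Lemma \ref{top}(2).
By \cite{Kaw88} there is a small $\QQ$-factorialization $X'$ on which $Z$ is nef over $X$.
Suppose that $Z$ is negative on an extremal ray of $X'$.
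Then $H$ is positive on this ray.
Every surface meets $S$ in a curve, so the contraction of the ray has fibers of dimension at most $1$.
By (F1), a contracted rational curve moves in a family of dimension at least $2$.
So the contraction is of fiber type, and its general fiber is a free line.
By Proposition \ref{pencil} a deformation of this line lies on $S$, which contradicts the nefness of $P$.
Hence $Z$ is nef on $X'$, and it is semiample by the basepoint-free theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The conditions are necessary, because very free curves pass through two general points.
Assume that they hold.
By Lemma \ref{nef}, $\bar\beta\cdot P=\bar\beta\cdot\bar P>0$ for every nonzero nef class $P$ on $S$.
So $\bar\beta$ is big.

The negative part of its Zariski decomposition is invariant and supported on disjoint $(-1)$-curves.
If $L$ is one of them, with orbit $O$, its coefficient is $-\bar\beta\cdot L\in\frac1{|O|}\ZZ$.
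So the negative part is $\bar L_1+\dots+\bar L_s$ for some $(-1)$-curves $L_i$, with repetitions allowed.
As $\bar\beta\cdot L_i<0$, they are free by Lemma \ref{basic}(3).
Put $\beta_0=\beta-\sum[L_i]$, so that $\bar\beta_0$ is nef and big and $n_0=H\cdot\beta_0\ge1$.
It suffices to find $D\in\cN$ with $[D]=\beta_0$, since then $M(D)+\sum M(L_i)$ has class $\beta$.

\emph{Step 1: $\beta_0$ has an effective lift.}
For the lattices in Corollary \ref{lattice}, every coset of $V$ in $V^*$ contains a vector of square at least $-20/9$; the extreme case is $A_8$.
So $\beta_0$ has a lift $D'$ with $D'^2>-3$.
The integer $D'^2+n_0$ is even and greater than $-2$, so $D'$ is effective by Riemann--Roch.

\emph{Step 2: $n_0\ge2$.}
Otherwise $s\ge1$ and $D'$ is an irreducible curve of degree $1$.
Let $O$ be the orbit of $L_1$; it consists of at least two disjoint curves.
Let $\Delta'\subset\Delta$ be the set of differences of distinct elements of $O$.
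A root $\delta\in\Delta$ is orthogonal to the sum of $O$.
If it is not orthogonal to $\Delta'$, there are thus $L,L'\in O$ with $\delta\cdot L\ge1$ and $\delta\cdot L'\le-1$, which forces $\delta=L'-L$.
So $\Delta'$ is a $G$-stable union of components of $\Delta$, and $\Delta'=\Delta$.

Since $D'\cdot\bar L_1=0$, the curve $D'$ is disjoint from all the curves in $O$.
So $D'$ is a $(-1)$-curve orthogonal to $V$.
Then $\bar\beta_0=D'$ is not nef, a contradiction.

\emph{Step 3: $\beta_0$ has a nef lift.}
By Step 1 we can write $\beta_0=[D]+\sum[L'_i]$, with $D$ nef, possibly zero, and with $(-1)$-curves $L'_i$.
Choose this expression with $H\cdot D$ maximal.
Then $D\cdot gL_i'=0$, and $gL_i'\cdot L_j'\le0$ for $i\ne j$; otherwise $D+gL_i'$ or $D+gL_i'+L_j'$ would be nef.
So the nonzero terms of $\bar\beta_0=\bar D+\sum\bar L_i'$ have pairwise nonpositive products.
As $\bar\beta_0$ is nef, each has nonnegative square.
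If there were two or more, the Hodge index theorem would make them all proportional and of square zero, although $\bar\beta_0$ is big.
So there is one term, and it is $\bar D$ because $n_0\ge2$.

\emph{Step 4.}
Suppose that the nef lift $D$ is not in $\cN$.
If $n_0\ge3$, then $D=kF$, where $k\ge2$ and $F$ is the class of a conic bundle.
As $\bar D^2>0$, there is $g$ with $gF\neq F$, and we replace $D$ by $(k-1)F+gF\in\cN$.

If $n_0=2$, then $D$ is invariant and $D^2\ge2$, so $d\le2$.
For $\delta\in\Delta$, the class $D+\delta$ is not invariant, and has degree $2$ and nonnegative square.
The Cauchy--Schwarz inequality in $K_S^\perp$ gives
\[
(D+\delta)\cdot L\ge\tfrac2d\bigl(1-\sqrt{d+1}\bigr)>-1
\]
for every $(-1)$-curve $L$.
So $D+\delta$ is nef and lies in $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GMC}]
Let $M$ be a component of $\Rat(X')$ of class $\gamma$.
If its members do not cover $X'$, then $M$ is accumulating by \cite[Proposition 3.1]{Oka}, whose proof uses only the dimension bound in (F1).
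Otherwise its general member is free and lies in $U$, so $M$ can be viewed as a free family on $X$.

If $M$ is very free, every generically finite morphism through which it factors is birational, by Proposition \ref{covers}(2).
So $M$ is a Manin component.

Suppose that $M$ is not very free.
If the general fiber of $M_1\to X$ were irreducible, Lemma \ref{sweep} would give a nonconstant rational map on $X$ contracting the general member of $M$.
This member avoids the indeterminacy locus, so $\gamma$ would be orthogonal to a nonzero effective divisor.
But $\gamma$ is an interior class.
Hence the Stein factorization of a smooth model of $M_1\to X'$ has degree at least $2$.
By Proposition \ref{covers}, its resolution is an $a$-cover with $\kappa>0$, so $M$ is accumulating.

By Lemma \ref{top}(3), $\gamma$ has exactly $|\Br(U)|$ lifts to $H_2(U,\ZZ)$.
By Theorem \ref{main}, each of them is the class of exactly one very free family.
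So the conjecture holds, with $\alpha$ any integral interior class of degree at least $2$.
\end{proof}

\subsection{Examples}
\begin{ex}\label{three}
Take a general net of plane cubics, and let \eqref{weier} be its Jacobian fibration, with $f$ and $g$ given by the Aronhold invariants.
The study of the Brauer groups of such Jacobians goes back to Dolgachev and Gross \cite{DG94}.

A general pencil in the net has twelve nodal members, so $X$ has isolated singularities.
Every cubic in the net is reduced, and so lies in a pencil with nine distinct base points.
Over this pencil the Weierstrass equation is minimal, and defines a surface with Du Val singularities.
Hence $X$ is a del Pezzo threefold.

The group $G$ acts on $K_S^\perp=E_8$ through the permutations of the nine base points.
It is the full group $\mathfrak S_9=W(A_8)$, because the map $\PP^2\to\PP^2$ defined by the net is simply ramified.
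The discriminant is irreducible of type $\mathrm I_1$, so the reflection in $\Delta_0$ belongs to $G$ and is a transposition.
By Proposition \ref{radon}, $V=A_8$, and $\Br(U)\cong\ZZ/3$.
\end{ex}

\begin{ex}\label{four}
Put $Q_0=u^2+v^2+w^2$ and $Q_1=u^2+2v^2+3w^2$, and let $X$ be given by $y^2=x^3+Q_0^3+Q_1^3$.
The sextic $Q_0^3+Q_1^3=0$ consists of three smooth conics meeting transversally in four common points.
So $X$ has four singular points.
At each of them, the functions $(x,y,Q_0,Q_1)$ in the chart $w=1$ identify $X$ with the germ at the origin of
\[
A=\{y^2=x^3+a^3+b^3\}\subset\CC^4 .
\]
This is an isolated $cD_4$ point, so $X$ is a del Pezzo threefold.
Let $\Xi$ be the link of one of these points.

We first compute $H_2(\Xi,\ZZ)$.
By the Wang sequence and the Thom--Sebastiani theorem, it is the cokernel of $1+\sigma$, where $\sigma$ is the monodromy of $x^3+a^3+b^3$.
We have $\sigma^3=1$, so this cokernel is killed by $2$.
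The eigenvalue $1$ of $\sigma$ has multiplicity $2$, so $\det(1+\sigma)=4$.
Thus $H_2(\Xi,\ZZ)=(\ZZ/2)^2$.

Let $\tilde U\to U$ be the $\CC^*$-bundle given by the affine cone.
The functions $(x,y,Q_0,Q_1)$ define a map $\tilde U\to A\setminus\{0\}$.
The chart $w=1$ lifts $\Xi$ to $\tilde U$, and the composite $\Xi\to A\setminus\{0\}$ is a homotopy equivalence.
So $H_2(\Xi,\ZZ)$ injects into $H_2(\tilde U,\ZZ)$.
The latter injects into $H_2(U,\ZZ)$ by the Gysin sequence, since $H_1(U,\ZZ)=0$.
By Corollary \ref{lattice}, $V=D_4\oplus D_4$ and $H_2(\Xi,\ZZ)\to T$ is an isomorphism.
By Lemma \ref{top}, $\Br(U)\cong(\ZZ/2)^2$ and $\Cl(X)=\ZZ H$.
Moreover, $\Br(U)=H^3(U,\ZZ)_{\mathrm{tors}}$ injects into $H^3(\Xi,\ZZ)$.

To resolve $A$, blow up the origin of $\CC^3_{x,a,b}$, then blow up the Fermat cubic $\Gamma$ in the exceptional plane, and take the normalized double cover.
The exceptional set $F$ is the union of a plane and a $\PP^1$-bundle $F'$ over $\Gamma$, meeting along a section of $F'$.
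By Mayer--Vietoris, $H^3(F,\ZZ)=H^3(F',\ZZ)$ is torsion-free.

Let $\tilde X\to X$ be the resulting resolution.
The restriction of a class in $\Br(\tilde X)=H^3(\tilde X,\ZZ)_{\mathrm{tors}}$ to $\Xi$ factors through $H^3(F,\ZZ)$, so it is zero.
The class therefore vanishes on $U$.
As $\Br(\tilde X)\to\Br(U)$ is injective, $\Br_{\mathrm{nr}}(X)=0$.
\end{ex}

\begin{rem}
In Example \ref{four}, a general tangent line of the Fermat cubic gives a surface $y^2=Q'Q''^2$ in $X$, where $Q'$ and $Q''$ lie in the pencil spanned by $Q_0$ and $Q_1$.
Its normalization is a smooth quadric.
The curves on these surfaces form further free families, which are not very free.
So in Theorem \ref{main}(1) one cannot replace very free curves by free curves which are birational onto their images, even in Picard rank one.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Brauer}]
The restrictions in (1) follow from Lemma \ref{top}(3) and Corollary \ref{lattice}, since $V$ has rank at most $9-d$.
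The group $\ZZ/2$ occurs for the double solids of Artin and Mumford \cite{AM72}, since $0\neq\Br_{\mathrm{nr}}(X)\subset\Br(U)$ for them.
The other nonzero groups occur in Examples \ref{three} and \ref{four}.
Part (2) follows from Example \ref{four} and Theorem \ref{GMC}.
\end{proof}

\end{document}
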